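\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}{Problem}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}_\mu}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\bH}{{\mathbf H}}
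\newcommand{\NWD}{{\rm NWD}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\add}{{\rm add}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\pfin}{{\mathcal P}(\omega)/{\rm Fin}}

\begin{document}

\title{Narrow sets and the Tukey order of $\sigma$--ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E05, 03E17, 06A07}

\begin{abstract}
We solve a problem from Solecki's survey of Tukey reducibility: $\pfin$ embeds into the Tukey order of analytic $\sigma$--ideals of compact sets. In fact, every analytic quasi-order does. This can be done strictly between $\omega^\omega$ and the ideal of compact null sets, using ideals with property $(*)$. It can also be done strictly above the ideal of compact nowhere dense sets, where $(*)$ must fail.
\end{abstract}

\maketitle

\section{Introduction}
Fremlin \cite{Fr91} showed that much of the comparison between measure and category comes down to Tukey reductions between a few definable directed orders. These orders belong to two classes: the analytic P--ideals on $\omega$, and the analytic $\sigma$--ideals of compact subsets of a compact metric space. We call the latter simply {\em $\sigma$--ideals}; by \cite{KLW} they are $G_\delta$ in the hyperspace. The first class has a distinguished subclass, the density-like ideals of \cite{SoTo04}, and its Tukey order is known to be rich both inside and outside this subclass.

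\begin{theorem}
\label{old}
\begin{enumerate}
\item (Louveau and Veli\v{c}kovi\'c \cite{LoVe99}) $\pfin$ embeds into the Tukey order of density-like analytic P--ideals.
\item (M\'atrai \cite{MaCo}) $\pfin$ embeds into the Tukey order of analytic P--ideals which are not density-like.
\end{enumerate}
\end{theorem}

The matching subclass of $\sigma$--ideals was isolated by Solecki \cite{So11}. A $\sigma$--ideal $\cA$ has {\em property $(*)$} if every countable union of members of $\cA$ is contained in a $G_\delta$ set all of whose compact subsets are in $\cA$. The ideals $\cE$ of compact null sets and $\NWD$ of compact nowhere dense sets have $(*)$. The first example without $(*)$ is due to M\'atrai \cite{Ma09}, and a simpler one, $\cI_0$, is given in \cite{So11}. It follows from \cite{Fr91,Ma10,MaCo,MoSo08,SoTo11} that
\[\omega^\omega<_T\cE<_T\NWD<_T\cI_0 .\]
In his survey \cite{So15}, Solecki records that the counterpart of Theorem \ref{old} for $\sigma$--ideals is unknown. Like that theorem, the question has two halves.

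\begin{prob}[{See \cite[the discussion after Theorem 3.4]{So15}}]
\label{mainprob}
Does $\pfin$ embed into the Tukey order of $\sigma$--ideals with $(*)$? Does it embed into the Tukey order of $\sigma$--ideals without $(*)$?
\end{prob}

Solecki credits partial progress to \cite{MaCo}, a paper which also considers the wider class of relative $\sigma$--ideals. (For the contents of \cite{MaCo} we rely on \cite{So15} and \cite{HHRS}.) We answer both questions positively, and with much more than $\pfin$.

\begin{theorem}
\label{main}
Let $\sqsubseteq$ be an analytic quasi-order on $2^\omega$. There are two $G_\delta$ subsets of $2^\omega\times\cK(2^\omega)$ whose vertical sections $\cL_a$ and $\cH_a$ are $\sigma$--ideals such that, for all $a,b\in2^\omega$:
\begin{enumerate}
\item $a\sqsubseteq b\ \Leftrightarrow\ \cL_a\leq_T\cL_b\ \Leftrightarrow\ \cH_a\leq_T\cH_b$,
\item $\cL_a$ has $(*)$ and $\omega^\omega<_T\cL_a<_T\cE$,
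\item $\cH_a$ does not have $(*)$ and $\NWD<_T\cH_a$.
\end{enumerate}
\end{theorem}

Taking almost inclusion for $\sqsubseteq$ solves Problem \ref{mainprob}. Taking equivalence relations shows that, in either class, classification up to Tukey equivalence is at least as hard as any analytic classification problem.

Our ideals are related to those of Ros{\l}anowski and Shelah \cite{RoSh07}. They consider ideals generated by {\em narrow} closed sets, and prove that a Cohen real followed by a dominating real covers all the old narrow sets by permuted copies of one new narrow set. Their proof splits the task in two. The Cohen real guesses each old set infinitely often. The dominating real then cuts $\omega$ into blocks, and the points guessed in every block form a closed narrow set.

A similar splitting can be seen in our ideals. Our narrow sets are variants of the PP--type examples of \cite{RoSh07}. The dominating part is the same for all our ideals, so it can store witnesses to analytic statements. The guessing part is tied to a set of coordinates, and a Tukey map cannot move it to other coordinates (Claim \ref{reading}). To get above $\NWD$ we declare positive certain closed sets of points guessed in every block (Claim \ref{alternate}).

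Several other ideas are borrowed. Separating Tukey types by widely spaced scales goes back to \cite{LoVe99}. The thinning in Claim \ref{reading} is a measure version of the reading arguments used for slaloms and creatures, as in \cite{GoSh93}. Alternating trees are modelled on the positive sets of \cite{Ma09,So11}, and Claim \ref{alternate} is related to the proof in \cite{MoSo08}. Gluing a perfect family of incomparable objects over a set of parameters follows Adams and Kechris \cite{AdKe00}. The chains of witnesses in Corollary \ref{universal} replace the normal form of Louveau and Rosendal \cite{LoRo05}.

Section 2 introduces the ideals $\cI_\gp$ and $\cJ_\gp$ determined by a parameter $\gp$. In Section 3 we determine all Tukey reductions within each of the two families (Theorem \ref{classify}) and derive the embeddings. In Section 4 we compare these ideals with the classical ones, finish the proof of Theorem \ref{main}, and look at cardinal characteristics.
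\medskip

\noindent{\bf Notation}\quad We work in ZFC and use the following conventions.
\begin{enumerate}
\item For directed orders $D,E$, a map from $D$ to $E$ is {\em Tukey} if preimages of bounded sets are bounded. We write $D\leq_T E$ if such a map exists. Ideals are ordered by inclusion, and $\omega^\omega$ and products are ordered coordinatewise. Recall that $D\leq_T F$ and $E\leq_T F$ imply $D\times E\leq_T F$.
\item $\cK(Z)$ is the space of compact subsets of $Z$, including $\emptyset$, with the Vietoris topology. A subset of $\cK(Z)$ is {\em hereditary} if it is closed under compact subsets. It is a {\em $\sigma$--ideal} if it is also closed under compact countable unions. The union of a compact subset of $\cK(Z)$ is compact.
\item $\NWD$ and $\cE$ are taken on $2^\omega$. The product of two $\sigma$--ideals is viewed as a $\sigma$--ideal on the disjoint union of their spaces.
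\item The length of a sequence $t$ is $\lh(t)$, and $s\trianglelefteq t$ means that $t$ extends $s$. A {\em tree} is a nonempty set of finite sequences which is closed under initial segments and has no maximal element. For a tree $T$, $[T]$ is the set of its infinite branches, and $T^{[s]}$ is the tree of its nodes comparable with $s\in T$.
\item Fix a bijection $\#:2^{<\omega}\longrightarrow\omega$. For $y\in2^\omega$ let $S_y=\{\#(y\rest k):k<\omega\}$.
\end{enumerate}

\noindent{\bf Basic convention:} Define by recursion
\[Q(n)=2^{\,n+1+\sum_{i<n}\bH(i)},\qquad \bH(n)=Q(n)^{n+2}.\]
Let $\cX_n=\prod_{i<n}\bH(i)$, $\cX=\prod_{i<\omega}\bH(i)$ and $\cY=2^\omega\times\cX$. An {\em $\bH$--tree} is a tree contained in $\bigcup_n\cX_n$. For $t\in\cX_n$ put $[t]=\{x\in\cX:t\trianglelefteq x\}$, and let $\mu$ be the uniform product measure on $\cX$. Note that $|\cX_n|\leq Q(n)$, that $Q(n+1)=2^{\bH(n)+1}Q(n)$, and that $Q(n)\geq 2^{5n+1}$.

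\section{Narrow sets and parameters}
We will use three known theorems.

\begin{theorem}
\label{quoted}
\begin{enumerate}
\item (Solecki and Todorcevic \cite{SoTo04}; see \cite[Theorem 2.2]{So15}) If $\cA,\cA'$ are analytic $\sigma$--ideals and $\cA\leq_T\cA'$, then some Tukey map from $\cA$ to $\cA'$ is measurable with respect to the $\sigma$--algebra generated by the analytic sets.
\item (Solecki \cite{So11}; see \cite[Theorem 3.3]{So15}) Every analytic $\sigma$--ideal with $(*)$ is Tukey reducible to $\NWD$.
\item (Lyons \cite{Ly90}) Let $T$ be a finitely branching tree, and keep each of its nonempty nodes independently with probability $1/2$. Suppose that almost surely no infinite branch is kept. Then for every $\varepsilon>0$ there is a finite $\Pi\subseteq T$ which meets every infinite branch and satisfies $\sum_{t\in\Pi}3^{-\lh(t)}<\varepsilon$.
\end{enumerate}
\end{theorem}

Part (3) is a special case of the theorem that the critical probability of a tree is the reciprocal of its branching number. It is needed only for the comparison with $\cE$.

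We begin with an abstract lemma which parallels the argument from \cite{RoSh07}. Open families of a similar kind appear in the analysis of $(*)$ in \cite{So11}.

\begin{definition}
Let $Z$ be a zero-dimensional compact metric space.
\begin{enumerate}
\item A family $\cA\subseteq\cK(Z)$ is {\em absorbing} if $\emptyset\in\cA=\bigcap_m\cU_m$ for a decreasing sequence of open hereditary sets $\cU_m\subseteq\cK(Z)$ such that
\[A\in\cU_m\ \&\ M\in\cA\quad\Rightarrow\quad A\cup M\in\cU_m.\]
\item Given such $\cU_m$, a sequence $\langle U_j:j<\ell\rangle$ ($\ell\leq\omega$) of clopen subsets of $Z$ is {\em admissible} if $U_i\cup\dots\cup U_j\in\cU_i$ whenever $i\leq j<\ell$.
\end{enumerate}
\end{definition}

Absorbing families are closed under finite unions, and the product of two absorbing families is absorbing. The ideal $\NWD$ is absorbing: list the nonempty clopen sets as $\langle V_i:i<\omega\rangle$, and let $\cU_m=\{A:(\forall i\leq m)(V_i\not\subseteq A)\}$.

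\begin{lemma}
\label{guess}
Let $\cA$ be absorbing.
\begin{enumerate}
\item If $M\in\cA$, then every finite admissible sequence can be extended by one term containing $M$.
\item If $\langle U_j:j<\omega\rangle$ is admissible, then every compact subset of $\bigcap_i\bigcup_{j\geq i}U_j$ is in $\cA$.
\item $\cA$ is a $G_\delta$ $\sigma$--ideal with $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Let $\langle U_j:j<\ell\rangle$ be admissible. Then $M\cup\bigcup_{i\leq j<\ell}U_j\in\cU_i$ for each $i\leq\ell$. Clopen sets decreasing to $M$ converge to $M$ in $\cK(Z)$, and the $\cU_i$ are open. So a small enough clopen neighborhood of $M$ will do.

(2)\quad For each $i$, such a compact set is contained in $U_i\cup\dots\cup U_j$ for some $j$. Hence it belongs to $\cU_i$.

(3)\quad Given $M_j\in\cA$, use (1) to choose an admissible sequence such that $U_j\supseteq M_0\cup\dots\cup M_j$, and apply (2).
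\end{proof}

\begin{remark}
\label{cohendom}
By \ref{guess}(1), a Cohen real gives an admissible sequence such that every old $M\in\cA$ lies in infinitely many $U_j$. A further dominating real gives $k_0<k_1<\dots$ such that every old $M$ lies in one of the closed sets $\bigcap_{i\geq N}\bigcup_{k_i\leq j<k_{i+1}}U_j$. These sets are in $\cA$ by \ref{guess}(2). This is the scheme of \cite{RoSh07}.
\end{remark}

\begin{definition}
\begin{enumerate}
\item A {\em slalom} is a sequence $w=\langle w_n:n<\omega\rangle$ with $w_n\subseteq\bH(n)$. It is {\em finite} if almost all $w_n$ are empty. For $k\geq1$, it is {\em $k$--thin} if $w_n=\emptyset$ for $n<k$ and $|w_n|\leq\bH(n)^{1/k}$ for all $n$.
\item $O(w)=\{(y,x)\in\cY:(\exists n\in S_y)(x(n)\in w_n)\}$.
\item A compact set $L\subseteq\cY$ is {\em narrow} if for every $k\geq1$ there is a $k$--thin $w$ with $L\subseteq O(w)$. The family of narrow sets is denoted by $\cI$.
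\end{enumerate}
\end{definition}

The set $O(w)$ is open, and it is clopen if $w$ is finite. By compactness, the slaloms in (3) may be taken finite. A $j$--thin slalom is $k$--thin for all $k\leq j$.

\begin{lemma}
\label{union}
Suppose that, for every $n$, the set $w_n$ is the union of at most $Q(n)$ sets, each of which is the $n$-th term of a $2k$--thin slalom. Then $w$ is $k$--thin.
\end{lemma}

\begin{proof}
If $n<2k$, then $w_n=\emptyset$. If $n\geq2k$, then $Q(n)\leq\bH(n)^{1/(2k)}$.
\end{proof}

\begin{definition}
Let $T$ be an $\bH$--tree and let $S\subseteq\omega$.
\begin{enumerate}
\item For $t\in T$ and $m\leq\omega$, $T$ is {\em $S$--large from $t$ to $m$} if every $u\in T$ with $t\trianglelefteq u$ and $\lh(u)\in S\cap m$ has more than $\bH(\lh(u))^{1/2}$ immediate successors in $T$.
\item $T$ is {\em $S$--alternating} if there are $n_0<n_1<\dots$ such that for every $j$:
\begin{itemize}
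\item $S\cap[n_j,n_{j+1})\neq\emptyset$, and
\item each $s\in T\cap\cX_{n_j}$ has an extension $t\in T\cap\cX_{n_{j+1}}$ such that $T$ is $S$--large from $t$ to $n_{j+2}$.
\end{itemize}
\item $\cJ$ is the family of those $L\in\cI$ which contain no set $\{y\}\times[T]$ with $y\in2^\omega$ and $T$ an $S_y$--alternating tree.
\end{enumerate}
\end{definition}

If $T$ is $S$--alternating and $s\in T$, then a tail of $\langle n_j:j<\omega\rangle$ witnesses that $T^{[s]}$ is $S$--alternating. Also, $[T]$ has no isolated points.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item $\cI$ is absorbing, and $2^\omega\times\{x\}\in\cI$ for every $x\in\cX$.
\item If $T$ is $S_y$--large from some $t\in T$ to $\omega$, then $\{y\}\times[T]\notin\cI$.
\item $\cJ$ is a $G_\delta$ $\sigma$--ideal, and $2^\omega\times\{x\}\in\cJ$ for every $x\in\cX$.
\item If $L\in\cI$, then $\cJ\cap\cK(L)$ is an absorbing subfamily of $\cK(L)$.
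\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Let $\cU_m$ consist of the compact sets contained in $O(w)$ for some $(m+1)$--thin $w$. These families are open, hereditary and decreasing. Let $A\in\cU_m$ be witnessed by a finite $w$, and let $M\in\cI$. Take $\ell>m$ such that $w_n=\emptyset$ for $n\geq\ell$, and an $\ell$--thin $v$ with $M\subseteq O(v)$. The termwise union of $w$ and $v$ witnesses that $A\cup M\in\cU_m$. For the second assertion use $w_n=\{x(n)\}$ for $n\geq k$.

(2)\quad Let $w$ be $(\lh(t)+2)$--thin. We may build a branch $x$ of $T$ through $t$, level by level, so that $x(n)\notin w_n$ for all $n\in S_y$. Then $(y,x)\notin O(w)$.

(3)\quad Let $\cF_m$ be the family of compact sets containing some $\{y\}\times[T]$, where $T$ is $S_y$--alternating with a witness satisfying $n_1\leq m$. Thus $\cJ=\cI\setminus\bigcup_m\cF_m$.

\begin{claim}
\label{closed}
$\cF_m\cap\cI$ is closed in $\cI$.
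\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $L_i\in\cF_m$ converge to $L\in\cI$, and let $y_i$, $T_i$, $\langle n^i_j:j<\omega\rangle$ be witnesses. Passing to a subsequence, we may assume that $y_i\to y$, that the $T_i$ converge level by level to an $\bH$--tree $T$, and that $n^i_j\to n_j\leq\omega$ for each $j$. Then $\{y\}\times[T]\subseteq L$ and $n_0<n_1\leq m$.

Suppose that some $n_j$ is infinite, and take $j$ with $n_{j+1}<\omega=n_{j+2}$. For large $i$ there is $t_i\in T_i\cap\cX_{n_{j+1}}$ such that $T_i$ is $S_{y_i}$--large from $t_i$ to $n^i_{j+2}$. Some $t$ equals $t_i$ for infinitely many $i$. Then $T$ is $S_y$--large from $t$ to $\omega$, and this contradicts (2).

So all $n_j$ are finite. Each demand in the definition of an alternating tree involves finitely many levels of the tree and finitely many values of $y$, so it passes to the limit. Hence $T$ is $S_y$--alternating and $L\in\cF_m$.
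\end{proof}

It follows that $\cJ$ is $G_\delta$, and clearly it is hereditary. Let $L=\bigcup_iL_i$ be compact, where $L_i\in\cJ$. Then $L\in\cI$ by (1) and \ref{guess}(3). If $\{y\}\times[T]\subseteq L$ with $T$ being $S_y$--alternating, then the Baire category theorem gives $s\in T$ and $i$ with $\{y\}\times[T^{[s]}]\subseteq L_i$. This is impossible, so $L\in\cJ$. Finally, $2^\omega\times\{x\}$ is narrow and its sections are singletons, so it is in $\cJ$.

(4)\quad Let $\cU_m=\cK(L)\setminus\cF_m$. These families are hereditary and decreasing, their intersection is $\cJ\cap\cK(L)$, and they are open in $\cK(L)$ by \ref{closed}. Let $A\in\cU_m$ and $M\in\cJ\cap\cK(L)$, and suppose that $y,T$ witness $A\cup M\in\cF_m$. The set $\{y\}\times[T]$ is not contained in the closed set $A$. Hence $\{y\}\times[T^{[s]}]\subseteq M$ for some $s\in T$, a contradiction.
\end{proof}

\begin{definition}
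\begin{enumerate}
\item A {\em parameter} is a pair $\gp=(P,\pi)$, where $P$ is a nonempty $G_\delta$ subset of $2^\omega$ and $\pi:P\longrightarrow2^\omega$ is continuous.
\item For $K\in\cK(P\times\cX)$ let $K^\pi=\{(\pi(p),x):(p,x)\in K\}$. Put
\[\cI_\gp=\{K\in\cK(P\times\cX):K^\pi\in\cI\},\qquad
\cJ_\gp=\{K\in\cK(P\times\cX):K^\pi\in\cJ\}.\]
\item For parameters $\gp=(P,\pi)$ and $\gp'=(P',\pi')$, we write $\gp\preceq\gp'$ if for every compact $C\subseteq P$ there is a compact $C'\subseteq P'$ with $\pi[C]\subseteq\pi'[C']$.
\end{enumerate}
\end{definition}

The parameter $(2^\omega,{\rm id})$ is $\preceq$--largest, and its ideals are $\cI$ and $\cJ$.

\begin{proposition}
\label{param}
Let $\gp=(P,\pi)$ be a parameter.
\begin{enumerate}
\item $\cI_\gp$ and $\cJ_\gp$ are $G_\delta$ $\sigma$--ideals of compact subsets of $2^\omega\times\cX$, and $\cI_\gp$ has $(*)$.
\item $\omega^\omega\leq_T\cI_\gp$ and $\omega^\omega\leq_T\cJ_\gp$.
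\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad The set $\cK(P\times\cX)$ is $G_\delta$ in $\cK(2^\omega\times\cX)$. The map $K\mapsto K^\pi$ is continuous on it and preserves unions. To get $(*)$, pull back the $G_\delta$ set given by $(*)$ for $\cI$ along $(p,x)\mapsto(\pi(p),x)$.

(2)\quad Fix $p\in P$, and let $t_i$ be the sequence of $i$ zeros followed by $1$. For $g\in\omega^\omega$, let $D_g\subseteq\cX$ consist of the zero sequence and of all $x$ such that, for some $i$, we have $x\in[t_i]$ and $x(n)=0$ for all $n>i+g(i)$. The set $\{p\}\times D_g$ is countable and compact, so it belongs to $\cJ_\gp\subseteq\cI_\gp$. If $g(i)$ is unbounded as $g$ ranges over some family, then the corresponding sets $D_g$ have union dense in $[t_i]$. But $\{p\}\times[t_i]\notin\cI_\gp$ by \ref{basic}(2). So $g\mapsto\{p\}\times D_g$ is a Tukey map into both ideals.
\end{proof}

\section{Tukey reductions between ideals determined by parameters}
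We now show that the Tukey order on each of our two families is a copy of $\preceq$.

\begin{theorem}
\label{classify}
For parameters $\gp=(P,\pi)$ and $\gp'=(P',\pi')$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\gp\preceq\gp'$,
\item[(b)] $\cI_\gp\leq_T\cI_{\gp'}$,
\item[(c)] $\cJ_\gp\leq_T\cJ_{\gp'}$,
\item[(d)] $\cJ_\gp\times\NWD\leq_T\cJ_{\gp'}\times\NWD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b), (c)\quad Let $\cA$ stand for $\cI$ or $\cJ$. Write $P=\bigcap_i\bigcup_mW_{i,m}$, where the sets $W_{i,m}\subseteq2^\omega$ are clopen and increase with $m$. For $g\in\omega^\omega$, the set $C^g=\bigcap_iW_{i,g(i)}$ is a compact subset of $P$.

Let $K\in\cA_\gp$, and let $C$ be its projection to $P$. Choose $g_K\in\omega^\omega$ such that $C\subseteq C^{g_K}$, and a compact $C'\subseteq P'$ such that $\pi[C]\subseteq\pi'[C']$. Put
\[K'=\{(p',x)\in C'\times\cX:(\pi'(p'),x)\in K^\pi\}.\]
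Then $(K')^{\pi'}=K^\pi$, so $K'\in\cA_{\gp'}$. If $K'\subseteq M\in\cA_{\gp'}$ and $g_K\leq g$, then
\[K\subseteq\{(p,x)\in C^g\times\cX:(\pi(p),x)\in M^{\pi'}\}\in\cA_\gp.\]
Thus $K\mapsto(K',g_K)$ is a Tukey map into $\cA_{\gp'}\times\omega^\omega$. By \ref{param}(2), this product is Tukey reducible to $\cA_{\gp'}$.
\medskip

Clearly (c) implies (d). For the remaining implications we need two claims.

\begin{claim}
\label{reading}
Suppose that $E\subseteq\cX$ is compact, $\mu(E)>0$, $D\subseteq2^\omega$ is compact and $y\in2^\omega\setminus D$. Let $f:E\longrightarrow\cI$ be continuous, with $f(x)\subseteq D\times\cX$ for all $x\in E$. Then there are an $\bH$--tree $T$ and $t^*\in T$ such that
\begin{itemize}
\item $[T]\subseteq E\cap[t^*]$ and $T$ is $S_y$--large from $t^*$ to $\omega$, and
\item $\bigcup\{f(x):x\in[T]\}\in\cI$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the Claim]
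First we choose blocks which work for all $x\in E$. Some initial segment of $y$ has no extension in $D$. So there is $m_0\geq1$ such that $S_y\cap S_z\subseteq m_0$ for all $z\in D$.

Suppose that $m_i$ has been chosen. For each $x\in E$ there is a finite $m_i$--thin slalom $v$ with $f(x)\subseteq O(v)$. By continuity, the same $v$ works in a neighborhood of $x$. Since $E$ is compact and zero-dimensional, we get a locally constant map $x\mapsto v^{i,x}$ on $E$ such that $v^{i,x}$ is finite and $m_i$--thin, and $f(x)\subseteq O(v^{i,x})$. By the choice of $m_0$, we may also assume that $v^{i,x}_n=\emptyset$ for $n\in S_y$. This map has finitely many values, so there is $m_{i+1}>m_i$ such that $v^{i,x}_n=\emptyset$ for all $x\in E$ and $n\geq m_{i+1}$.

Put $w^x_n=v^{i,x}_n$ for $n\in[m_i,m_{i+1})$, and $w^x_n=\emptyset$ for $n<m_0$. For each $n$, the map $x\mapsto w^x_n$ is locally constant and has at most $2^{\bH(n)}$ values. It is constant if $n\in S_y$.

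Next we thin out $E$ so that $w^x_n$ can be read from $x\rest n$. Take $n^*\geq1$ with $\mu(E)\geq1/Q(n^*)$. By averaging, there is $t^*\in\cX_{n^*}$ such that $E_{t^*}=E\cap[t^*]$ has measure at least $\mu([t^*])/Q(n^*)$. We build $T$ above $t^*$, level by level, together with compact sets $E_t\subseteq E\cap[t]$ such that
\begin{enumerate}
\item[$(\otimes)$] $\mu(E_t)\geq\mu([t])/Q(\lh(t))$.
\end{enumerate}
Suppose that $t\in T\cap\cX_n$ and $E_t$ are given. Choose $w^t\subseteq\bH(n)$ so that the compact set $E'_t=\{x\in E_t:w^x_n=w^t\}$ has the largest possible measure, and let $\delta=\mu(E'_t)/\mu([t])$. Then
\[\delta\geq\frac{1}{2^{\bH(n)}Q(n)}=\frac{2}{Q(n+1)},\qquad\mbox{and}\qquad\delta\geq\frac1{Q(n)}\ \mbox{ if }n\in S_y.\]
The immediate successors of $t$ in $T$ are those $u\in\cX_{n+1}$ extending $t$ for which $\mu(E'_t\cap[u])\geq\frac\delta2\,\mu([u])$. For such $u$ put $E_u=E'_t\cap[u]$, and note that $(\otimes)$ holds for $u$. The other extensions of $t$ contribute at most $\delta/2$ to $\delta$, so $t$ has at least $\delta\bH(n)/2>0$ successors. If $n\in S_y$, then their number is at least
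\[\frac{\bH(n)}{2Q(n)}=\frac{Q(n)^{n/2}}{2}\cdot\bH(n)^{1/2}>\bH(n)^{1/2},\]
because $n\geq1$ and $Q(n)\geq64$. Thus $T$ is $S_y$--large from $t^*$ to $\omega$.

Let $x\in[T]$. The sets $E_{x\rest n}\subseteq[x\rest n]$ ($n\geq n^*$) are nonempty, compact and decreasing, so $x$ belongs to all of them. Hence $x\in E$ and $w^x_n=w^{x\rest n}$ for all $n\geq n^*$.

Finally, let $k\geq1$ and take $i$ with $m_i\geq\max(2k,n^*)$. Let $w$ be the termwise union of the slaloms $v^{i,x}$ for $x\in[T]$. For $n\in[m_i,m_{i+1})$, the set $v^{i,x}_n$ depends only on $x\rest n$, so it has at most $|\cX_n|\leq Q(n)$ values. For other $n$ it is empty. By \ref{union}, $w$ is $k$--thin. Since $O(w)$ contains the compact set $\bigcup\{f(x):x\in[T]\}$, this set is narrow.
\end{proof}

\begin{claim}
\label{alternate}
Suppose that $S\subseteq\omega$ is infinite, $T$ is an $\bH$--tree which is $S$--large from $t^*\in T$ to $\omega$, and $[T]\subseteq[t^*]$. Let $\cA$ be absorbing and let $f:[T]\longrightarrow\cA$ be continuous. Then there is an $S$--alternating tree $R\subseteq T$ such that $\bigcup\{f(x):x\in[R]\}\in\cA$.
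\end{claim}

\begin{proof}[Proof of the Claim]
For $s\in T$, let $x_s$ be the leftmost branch of $T$ through $s$. We choose integers $n_0<n_1<\dots$ and an admissible sequence $\langle U_j:j<\omega\rangle$. Let $n_0=\lh(t^*)$. Given $n_j$ and $\langle U_i:i<j\rangle$, use \ref{guess}(1) to choose
\[U_j\supseteq\bigcup\{f(x_s):s\in T\cap\cX_{n_j}\}.\]
By continuity there is $n_{j+1}>n_j$ such that $S\cap[n_j,n_{j+1})\neq\emptyset$ and $f(x)\subseteq U_j$ for all $x$ in the set
\[A_j=\{x\in[T]:x\rest n_{j+1}=x_s\rest n_{j+1}\mbox{ for some }s\in T\cap\cX_{n_j}\}.\]
Membership of $x\in[T]$ in $A_j$ depends only on $x\rest n_{j+1}$. The set $\bigcap_j(A_j\cup A_{j+1})$ is closed and contains $x_{t^*}$. Let $R$ be the tree of initial segments of its elements.

Every $x\in[R]$ lies in infinitely many $A_j$. So $\bigcup\{f(x):x\in[R]\}$ is a compact subset of $\bigcap_i\bigcup_{j\geq i}U_j$, and it belongs to $\cA$ by \ref{guess}(2).

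To see that $R$ is $S$--alternating, let $s\in R\cap\cX_{n_j}$ and $t=x_s\rest n_{j+1}$. Consider any $u\in T\cap\cX_{n_{j+2}}$ extending $t$. Then $x_u\in A_j$, and $x_u\in A_i$ for all $i\geq j+2$. Hence $x_u\in A_i\cup A_{i+1}$ for all $i\geq j-1$. For $i<j-1$ the same holds because $x_u\rest n_j=s\in R$. So $x_u\in[R]$ and $u\in R$. Thus $t\in R$, and $R$ agrees with $T$ above $t$ up to length $n_{j+2}$. Consequently $R$ is $S$--large from $t$ to $n_{j+2}$.
\end{proof}

\noindent(b) $\Rightarrow$ (a)\quad Let $F:\cI_\gp\longrightarrow\cI_{\gp'}$ be a Tukey map as in \ref{quoted}(1), and let $C\subseteq P$ be compact. By \ref{basic}, $x\mapsto C\times\{x\}$ is a continuous map from $\cX$ into $\cJ_\gp\subseteq\cI_\gp$. Hence $f_0(x)=F(C\times\{x\})$ is $\mu$--measurable. By Lusin's theorem, $f_0$ is continuous on a compact set $E$ of positive measure. Then $\bigcup\{f_0(x):x\in E\}$ is a compact subset of $P'\times\cX$. Let $C'$ be its projection to $P'$. We show that $\pi[C]\subseteq\pi'[C']$.

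Suppose that $y\in\pi[C]\setminus\pi'[C']$. Apply \ref{reading} to $D=\pi'[C']$ and the map $x\mapsto f_0(x)^{\pi'}$, and let $T$ be the resulting tree. Then $\bigcup\{f_0(x):x\in[T]\}\in\cI_{\gp'}$. Since $F$ is Tukey, $C\times[T]\in\cI_\gp$. Therefore $\{y\}\times[T]\in\cI$, contradicting \ref{basic}(2).
\medskip

\noindent(d) $\Rightarrow$ (a)\quad Now let $F:\cJ_\gp\times\NWD\longrightarrow\cJ_{\gp'}\times\NWD$ be a Tukey map as in \ref{quoted}(1). Let $C\subseteq P$ be compact, and write
\[F(C\times\{x\},\emptyset)=(f_0(x),f_1(x)).\]
Choose a compact set $E$ of positive measure on which $f_0$ and $f_1$ are continuous, and define $C'$ as before. Suppose again that $y\in\pi[C]\setminus\pi'[C']$. Claim \ref{reading} gives $T$ and $t^*$ such that
\[L=\bigcup\{f_0(x)^{\pi'}:x\in[T]\}\in\cI.\]
The map $x\mapsto(f_0(x)^{\pi'},f_1(x))$ sends $[T]$ continuously into $(\cJ\cap\cK(L))\times\NWD$, and this ideal is absorbing by \ref{basic}(4). So \ref{alternate} gives an $S_y$--alternating tree $R\subseteq T$ such that
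\[\bigcup\{f_0(x):x\in[R]\}\in\cJ_{\gp'}\qquad\mbox{and}\qquad\bigcup\{f_1(x):x\in[R]\}\in\NWD.\]
Since $F$ is Tukey, $C\times[R]\in\cJ_\gp$. Therefore $\{y\}\times[R]\in\cJ$, contradicting the definition of $\cJ$.
\end{proof}

\begin{corollary}
For nonempty $G_\delta$ sets $A,B\subseteq2^\omega$,
\[A\subseteq B\quad\Leftrightarrow\quad\cI_{(A,{\rm id})}\leq_T\cI_{(B,{\rm id})}\quad\Leftrightarrow\quad\cJ_{(A,{\rm id})}\leq_T\cJ_{(B,{\rm id})}.\]
\end{corollary}

\begin{corollary}
\label{universal}
Let $\sqsubseteq$ be an analytic quasi-order on $2^\omega$. There are parameters $\gp_a=(P_a,\pi_a)$, for $a\in2^\omega$, such that:
\begin{enumerate}
\item no $\pi_a$ is onto $2^\omega$,
\item the sets $\{(a,K):K\in\cI_{\gp_a}\}$ and $\{(a,K):K\in\cJ_{\gp_a}\}$ are $G_\delta$,
\item $a\sqsubseteq b\ \Leftrightarrow\ \cI_{\gp_a}\leq_T\cI_{\gp_b}\ \Leftrightarrow\ \cJ_{\gp_a}\times\NWD\leq_T\cJ_{\gp_b}\times\NWD$.
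\end{enumerate}
\end{corollary}

\begin{proof}
Let $(\rho_0,\rho_1):\omega^\omega\longrightarrow2^\omega\times2^\omega$ be continuous with range $\sqsubseteq$. Let $P$ be the set of all sequences $\bar u=\langle u_0,\dots,u_\ell\rangle$ of elements of $\omega^\omega$ such that $\rho_1(u_i)=\rho_0(u_{i+1})$ for $i<\ell$. It is closed in the topological sum of the finite powers of $\omega^\omega$. So it is a zero-dimensional Polish space, and we identify it with a $G_\delta$ subset of $2^\omega$. Put
\[\pi(\bar u)=\langle0\rangle\conc\rho_0(u_0),\qquad e(\bar u)=\rho_1(u_\ell),\qquad P_a=e^{-1}[\{a\}],\qquad\pi_a=\pi\rest P_a.\]
Since $\sqsubseteq$ is reflexive and transitive, $\pi[P_a]=\{\langle0\rangle\conc c:c\sqsubseteq a\}$. In particular $P_a\neq\emptyset$ and (1) holds.

The sets in (2) are relatively closed in $2^\omega\times\cI_{(P,\pi)}$ and $2^\omega\times\cJ_{(P,\pi)}$, respectively. Indeed, each is defined there by the demand that $e(p)=a$ for all $(p,x)\in K$.

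If $\gp_a\preceq\gp_b$, then $\pi[P_a]\subseteq\pi[P_b]$, and so $a\sqsubseteq b$. Conversely, suppose that $a\sqsubseteq b$, and fix $u$ with $\rho_0(u)=a$ and $\rho_1(u)=b$. Then $\bar u\mapsto\bar u\conc\langle u\rangle$ is a continuous map from $P_a$ to $P_b$ which preserves the value of $\pi$. Hence $\gp_a\preceq\gp_b$. Now (3) follows from \ref{classify}.
\end{proof}

\section{The position of $\cI_\gp$ and $\cJ_\gp$}
By \ref{quoted}(2), every $\cI_\gp$ is Tukey reducible to $\NWD$. We first improve this bound.

\begin{proposition}
\label{null}
$\cI\leq_T\cE$.
\end{proposition}

\begin{proof}
We identify $\cE$ with the ideal of compact null subsets of $\Omega=2^{\omega^{<\omega}}$, taken with the coin-tossing measure. Let $\langle v^m:m<\omega\rangle$ list the finite slaloms. For $L\in\cI$ fix $z_L\in\omega^\omega$ such that, for each $j$, the slalom $v^{z_L(j)}$ is $(j+1)$--thin and $L\subseteq O(v^{z_L(j)})$. Put
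\[F(L)=\{\xi\in\Omega:(\forall j>0)(\xi(z_L\rest j)=1)\}\in\cE.\]
Suppose that $\emptyset\neq\cB\subseteq\cI$ and $F(L)\subseteq N\in\cE$ for all $L\in\cB$. Let $T=\{z_L\rest j:L\in\cB,\ j<\omega\}$.

\begin{enumerate}
\item[$(\circledast)_1$] $T$ is finitely branching.
\end{enumerate}
Indeed, suppose that $t\conc\langle m\rangle\in T$ for infinitely many $m$. Let $\xi\in\Omega$ have value $1$ at all nonempty initial segments of $t$. For each such $m$, we can move $\xi$ into some $F(L)$, $L\in\cB$, by changing it only at extensions of $t\conc\langle m\rangle$. The modified points converge to $\xi$, so $\xi\in N$. But these $\xi$ form a set of positive measure.

\begin{enumerate}
\item[$(\circledast)_2$] If $z\in[T]$ and $\xi(z\rest j)=1$ for all $j>0$, then $\xi\in N$.
\end{enumerate}
Indeed, for each $j$ we can move $\xi$ into some $F(L)$, $L\in\cB$, by changing it only at sequences of length greater than $j$.

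Thus \ref{quoted}(3) applies to $T$. Given $k\geq1$, take a finite $\Pi\subseteq T$ which meets every branch and satisfies $\sum_{t\in\Pi}3^{-\lh(t)}<3^{-2k}$. Every $t\in\Pi$ has length greater than $2k$, and at most $3^j$ of them have length $j$. For $t\in\Pi$ let $v^t=v^{t(\lh(t)-1)}$; this slalom is $\lh(t)$--thin.

Let $w$ be the termwise union of the $v^t$ for $t\in\Pi$. Only nodes of length at most $n$ contribute to $w_n$. There are none if $n\leq2k$, and fewer than $3^{n+1}\leq Q(n)$ otherwise. By \ref{union}, $w$ is $k$--thin. For $L\in\cB$, the branch $z_L$ passes through some $t\in\Pi$, so $L\subseteq O(v^t)\subseteq O(w)$. Since $w$ is finite, $O(w)$ contains the closure of $\bigcup\cB$. Hence this closure is narrow, and $F$ is a Tukey map.
\end{proof}

\begin{corollary}
\label{position}
Let $\gp=(P,\pi)$ be a parameter.
\begin{enumerate}
\item $\omega^\omega<_T\cI_\gp\leq_T\cE$. If $\pi$ is not onto $2^\omega$, then $\cI_\gp<_T\cE$.
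\item $\NWD<_T\cJ_\gp\times\NWD$, and $\cJ_\gp\times\NWD$ does not have $(*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \ref{param}(2), \ref{classify} and \ref{null} we have $\omega^\omega\leq_T\cI_\gp\leq_T\cI\leq_T\cE$. If $\cE\leq_T\cI_\gp$, then $\cI\leq_T\cI_\gp$. So $(2^\omega,{\rm id})\preceq\gp$, and $\pi$ is onto.

Choose a one-point parameter $\gp'$ such that $\gp\not\preceq\gp'$. Since $\omega^\omega\leq_T\cI_{\gp'}$ and $\NWD\leq_T\cJ_{\gp'}\times\NWD$, Theorem \ref{classify} shows that $\cI_\gp\not\leq_T\omega^\omega$ and $\cJ_\gp\times\NWD\not\leq_T\NWD$. The failure of $(*)$ now follows from \ref{quoted}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the parameters $\gp_a$ from \ref{universal}, and put $\cL_a=\cI_{\gp_a}$ and $\cH_a=\cJ_{\gp_a}\times\NWD$. The underlying spaces do not depend on $a$ and are homeomorphic to $2^\omega$. All the assertions follow from \ref{param}(1), \ref{universal} and \ref{position}.
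\end{proof}

The usual cardinal characteristics do not distinguish the ideals $\cH_a$ from one another. For a directed order $D$, let $\cof(D)$ be the least size of a cofinal set. Let $\add^\omega(D)$ be the least size of a set which is not a countable union of bounded sets. If $D\leq_T E$, then $\add^\omega(E)\leq\add^\omega(D)$ and $\cof(D)\leq\cof(E)$. By \cite{Fr91}, $\add^\omega(\NWD)=\add(\cM)$ and $\cof(\NWD)=\cof(\cM)$, where $\cM$ is the ideal of meager sets. The next proof amounts to running the scheme of \ref{cohendom} twice.

\begin{proposition}
For every parameter $\gp$,
\[\add^\omega(\cJ_\gp\times\NWD)=\add(\cM)\qquad\mbox{and}\qquad\cof(\cJ_\gp\times\NWD)=\cof(\cM).\]
\end{proposition}

\begin{proof}
Since $\cJ_\gp\leq_T\cJ$, it is enough to show that $\add^\omega(\cJ)\geq\add(\cM)$ and $\cof(\cJ)\leq\cof(\cM)$. By \ref{basic}, \ref{guess}(3) and \ref{quoted}(2), the ideal $\cI$ and all the ideals $\cJ\cap\cK(L)$ for $L\in\cI$ are Tukey reducible to $\NWD$.

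A subfamily of $\cJ$ of size less than $\add(\cM)$ therefore splits into countably many parts, each bounded by some $L\in\cI$. Each part splits again into countably many sets bounded in $\cJ\cap\cK(L)$.

For the cofinality, let $L$ range over a cofinal subset of $\cI$ of size at most $\cof(\cM)$. For each such $L$ take a cofinal subset of $\cJ\cap\cK(L)$ of size at most $\cof(\cM)$. The union of these sets is cofinal in $\cJ$.
\end{proof}

Theorem \ref{main} says nothing about the gap between $\cE$ and $\NWD$, and it gives only a lower bound for the complexity of $\leq_T$.

\begin{problem}
Does $\pfin$ embed into the Tukey order of $\sigma$--ideals lying between $\cE$ and $\NWD$? What is the exact descriptive complexity of Tukey reducibility between $G_\delta$ $\sigma$--ideals of compact sets?
\end{problem}

\end{document}
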